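\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\TT}{\mathcal T}
\DeclareMathOperator{\sign}{sign}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A short proof of the sharp Ulyanov inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the inequality of Kolomoitsev and Tikhonov between the
moduli of smoothness $\omega_\alpha(f,t)_q$ and $\omega_\beta(f,t)_p$ on $\T^d$,
for all $0<p<q\le\infty$ and $d\ge1$.

The main tool is a convolution formula that expresses a directional derivative
of order $\alpha$ through the $d$ partial derivatives of order $\beta$. Besides
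this formula, the proof needs three elementary auxiliary statements and the
classical inequalities of Jackson, Nikol'skii, Young, and Sobolev.

We also show that the weight in the inequality can be lowered in part of the
range $0<p<1$, $d\ge2$.
\end{abstract}

\maketitle

\section*{Basic notation}

The torus $\T^d=\R^d/2\pi\Z^d$ carries the Lebesgue measure of total mass one.
Convolutions and the (quasi-)norms $\|\cdot\|_p$, $0<p\le\infty$, refer to this
measure. With $\tilde p=\min(p,1)$, the functional $\|\cdot\|_p^{\tilde p}$ is
subadditive. We write $(x,y)$ and $|x|$ for the Euclidean inner product and norm,
$e_1,\dots,e_d$ for the standard basis, and
$$
\TT_N=\operatorname{span}\{e^{i(k,x)}:\ k\in\Z^d,\ |k|\le N\}.
$$
For $r\in\N$, $\|g\|_{\dot W_1^r}$ is the sum of the $L_1$-norms of all partial
derivatives of $g$ of order $r$. By $g^*$ we mean the non-increasing
rearrangement of $|g|$, and $\|g\|_{q,\infty}=\sup_{0<t<1}t^{1/q}g^*(t)$.

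We put $a_+=\max(a,0)$ and $1/p+1/p'=1$. For any exponent $q$, we let $q_1=q$ if
$q<\infty$ and $q_1=1$ if $q=\infty$. Throughout,
$$
\theta=d\Big(\frac1p-\frac1q\Big),\qquad
A_p=\N\cup\big((1/p-1)_+,\infty\big).
$$
The constants in $\lesssim$ and $\asymp$ depend only on the dimension, the
exponents, and the orders of smoothness.

\section{Introduction}

\subsection{Ulyanov inequalities for moduli of smoothness}

For $f\in L_p(\T^d)$ and $\alpha\in A_p$, let
$$
\Delta_h^\alpha f(x)=\sum_{\nu=0}^\infty(-1)^\nu\binom\alpha\nu
f\big(x+(\alpha-\nu)h\big),\qquad
\omega_\alpha(f,\delta)_p=\sup_{|h|\le\delta}\|\Delta_h^\alpha f\|_p .
$$
The condition $\alpha\in A_p$ says that
$\sum_\nu|\binom\alpha\nu|^{\tilde p}<\infty$. Hence the series converges in
$L_p$, and
\begin{equation}\label{bdd}
\omega_\alpha(f,\delta)_p\lesssim\|f\|_p .
\end{equation}

Estimates of a modulus in $L_q$ by a modulus in $L_p$, $p<q$, go back to Ulyanov
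\cite{U}. Moduli of the same integer order were treated for all $0<p<q\le\infty$
by Ditzian and Tikhonov \cite{DT}. For $1<p<q<\infty$, Simonov and Tikhonov
\cite{ST} and Trebels \cite{Tr} showed that the order of the $L_p$-modulus may be
raised by $\theta$. Logarithms can appear when $p=1$ or $q=\infty$
(see \cite{Ti}). The general result is due to Kolomoitsev and Tikhonov.

\begin{theorem}[{\cite[Theorem 1.1]{KT}}]\label{main}
Let $f\in L_p(\T^d)$, $0<p<q\le\infty$, $\alpha\in A_q$, $\gamma\ge0$, and
$\beta=\alpha+\gamma\in A_p$. Then, for $0<\delta<1$,
\begin{equation}\label{ul}
\omega_\alpha(f,\delta)_q\lesssim
\frac{\omega_\beta(f,\delta)_p}{\delta^\gamma}\,\sigma\Big(\frac1\delta\Big)
+\bigg(\int_0^\delta\Big(\frac{\omega_\beta(f,t)_p}{t^\theta}\Big)^{q_1}
\frac{dt}t\bigg)^{1/q_1},
\end{equation}
with the following weight $\sigma$.

{\rm(1)} If $0<p\le1$ and $\gamma_0=d(1-1/q)_+$, then
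$$
\sigma(t)=\begin{cases}
t^{d(\frac1p-1)}, & \gamma>\gamma_0;\\
t^{d(\frac1p-1)}, & \gamma=\gamma_0\ge1,\text{ and either } d=1
                    \text{ or }\beta\in\N;\\
t^{d(\frac1p-1)}\ln^{1/q_1}(t+1), & \gamma=\gamma_0>0\text{ in all other cases};\\
t^{\theta-\gamma}, & 0<\gamma<\gamma_0\text{ or }\gamma=0.
\end{cases}
$$

{\rm(2)} If $p>1$, then
$$
\sigma(t)=\begin{cases}
1, & \gamma>\theta;\\
1, & \gamma=\theta,\ q<\infty;\\
\ln^{1/p'}(t+1), & \gamma=\theta,\ q=\infty;\\
t^{\theta-\gamma}, & 0\le\gamma<\theta.
\end{cases}
$$
\end{theorem}

It is part of the assertion that $f\in L_q$ whenever the integral is finite. The
weight is exactly that of \cite{KT}, with some lines of the tables merged. In
particular, $\gamma=\gamma_0=d=1$ forces $q=\infty$, so the factor
$\ln^{1/q}(t+1)$ written there for this case equals one. The examples on
sharpness in \cite{KT} are separate results, which we do not revisit.

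\begin{remark}
In \cite[Theorem 1.1]{KT} the condition on $\alpha$ is printed with $(1-1/q)_+$
in place of $(1/q-1)_+$. For $q\ge1$ our statement allows every $\alpha>0$. For
$q<1$ the printed condition must be read as $\alpha\in A_q$. This is the range in
which \cite{KT} defines the modulus, and it is the condition in
\cite[Theorems 6.2 and 8.1]{KT}.

The restriction cannot be dropped. Let $q<1$ and $0<\alpha\notin A_q$. Take an
integer $\beta>\max(\alpha,\theta)$ and a smooth bump $\phi\ge0$, and let
$f_\varepsilon$ be the periodization of
$\varepsilon^{-d/q}\phi(\cdot/\varepsilon)$. Since
$\omega_\beta(f_\varepsilon,t)_p\lesssim
\varepsilon^\theta\min(1,t/\varepsilon)^\beta$, the right-hand side of \eqref{ul}
stays bounded as $\varepsilon\to0$. The numbers $(-1)^\nu\binom\alpha\nu$,
$\nu>\alpha$, have one sign. So for $h$ of infinite order in $\T^d$ we get
$\liminf_{\varepsilon\to0}\|\Delta_h^\alpha f_\varepsilon\|_q^q
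\gtrsim\sum_{\nu>\alpha}|\binom\alpha\nu|^q=\infty$.
\end{remark}

\subsection{Earlier proofs}

The proof in \cite{KT} follows different routes for different parameters. One
route goes through realizations of $K$-functionals and
Hardy--Littlewood--Nikol'skii inequalities for Weyl-type operators. It uses the
Mikhlin--H\"ormander theorem, the Hardy--Littlewood theorem on multiple series
with monotone coefficients, and the comparison of directional derivatives with
powers of the Laplacian. Another route, taken for $d\ge2$ and $p\le1$, goes
through the inverse approximation theorem, the sharp Marchaud inequality, an
estimate of $\omega_\beta(f,\lambda t)_p$, and an Ulyanov--Marchaud inequality.

The later proof on $\R^d$ in \cite{KT2} also combines realizations,
Hardy--Littlewood--Nikol'skii inequalities, and the Marchaud inequality. The
interpolation approach of \cite{Tr,GOTT} (see also \cite{DoT}) derives Ulyanov
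inequalities from embedding theorems. It rests on $K$-functionals, and for $p<1$
these vanish identically \cite{DHI}.

\subsection{Main tool: a convolution formula}

As in \cite{DT,KT}, we split $f$ into a polynomial $T$ of degree about $1/\delta$
and a remainder. The remainder gives the integral in \eqref{ul}, and the weight
comes from $T$. To treat $T$, we replace both routes above by the formula
$$
\partial_\xi^\alpha T=\sum_{l=1}^d\sum_j K_{j,l}*\partial_{e_l}^\beta T,
\qquad K_{j,l}\in\TT_{2^j},\quad \|K_{j,l}\|_1\lesssim2^{-j\gamma}.
$$
The lemma that bounds the remainder also bounds the kernels $\sum_jK_{j,l}$.
Young's inequality then gives every line of the tables for $p\ge1$, except the
second line of (1), which comes from Sobolev's inequality. The range $p<1$ is
reduced to $p=1$ by Nikol'skii's inequality. No result of \cite{KT} or \cite{KT2}
is used.

\subsection{Work organization}

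Section~\ref{s2} lists the classical inequalities that we quote and contains two
lemmas. Section~\ref{s3} compares differences and derivatives of polynomials.
Section~\ref{s4} contains the convolution formula and the computation of
$\sigma$. Theorem~\ref{main} is proved in Subsection~\ref{s51}.
Subsection~\ref{s52}, which is not needed for that proof, lowers the weight for
$0<p<1$ and $d\ge2$.

\section{Auxiliary results}\label{s2}

\subsection{Classical inequalities}

We use the following four facts.

\smallskip
\emph{Jackson's inequality} (\cite[\S5.3]{Tim} for $p\ge1$, \cite{SO} for $p<1$).
If $f\in L_p(\T^d)$, $0<p<\infty$, and $r,N\in\N$, then some trigonometric
polynomial $T$ of degree at most $N$ in each variable satisfies
\begin{equation}\label{jack}
\|f-T\|_p\lesssim\omega_r(f,1/N)_p .
\end{equation}

\emph{Nikol'skii's inequality} (see \cite{NW}). If $0<p<q\le\infty$ and $N\ge1$,
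then
\begin{equation}\label{nik}
\|T\|_q\lesssim N^{d(1/p-1/q)}\|T\|_p,\qquad T\in\TT_N .
\end{equation}

\emph{Young's inequality} and its weak form (\cite{ON}, see also
\cite[Theorems 1.2.12 and 1.4.25]{Gr}). If $1\le p\le q\le\infty$ and
$1-1/s=1/p-1/q$, then
\begin{equation}\label{young}
\|K*g\|_q\le\|K\|_s\|g\|_p .
\end{equation}
If, moreover, $1<p<q<\infty$, then
\begin{equation}\label{wyoung}
\|K*g\|_q\lesssim\|K\|_{s,\infty}\|g\|_p .
\end{equation}

\emph{Sobolev's inequalities in $L_1$.} If $g$ is a trigonometric polynomial with
mean zero, then
\begin{equation}\label{sob}
\|g\|_\infty\lesssim\|g\|_{\dot W_1^d}\quad(d\ge1),\qquad
\|g\|_{d'}\lesssim\|g\|_{\dot W_1^1}\quad(d\ge2).
\end{equation}
This is \cite[Theorem 4.12]{AF} on a cube. The terms of lower order are removed
by Poincar\'e's inequality, since $g$ and all its derivatives have mean zero.

\subsection{Dyadic approximants}

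We need \eqref{jack} in the following standard form.

\begin{lemma}\label{appr}
Let $f\in L_p(\T^d)$, $0<p<\infty$, and $\beta\in A_p$. Fix an integer
$r>\beta+1/p$. There are $T_j\in\TT_{2^j}$, $j\ge0$, with $T_0$ constant, such
that
\begin{equation}\label{Tj}
\|f-T_j\|_p\lesssim\omega_r(f,2^{-j-2})_p\lesssim\omega_\beta(f,2^{-j-2})_p .
\end{equation}
\end{lemma}

\begin{proof}
Multiplying binomial series gives $\Delta_h^r=\Delta_h^{r-\beta}\Delta_h^\beta$.
Since $r-\beta\in A_p$, the second inequality follows from \eqref{bdd}.

The identity $(z^2-1)^r=(z+1)^r(z-1)^r$ gives
$\omega_r(f,2t)_p\lesssim\omega_r(f,t)_p$. So for $2^j>\sqrt d$ the first
inequality is \eqref{jack} with $N=\lfloor2^j/\sqrt d\rfloor$. For the finitely
many remaining $j$, take $T$ from \eqref{jack} with $N=1$ and let $T_j$ be its
mean value. All quasi-norms on a finite-dimensional space are equivalent, so
$\|T-T_j\|_p\lesssim\omega_r(T,1)_p\lesssim\omega_r(f,1)_p$.
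\end{proof}

\subsection{Series of polynomials in different metrics}

\begin{lemma}\label{sum}
Let $0<p<q\le\infty$ and $g_j\in\TT_{2^j}$, $j\ge1$. Put
$a_j=2^{j\theta}\|g_j\|_p$ and $G=\sum_j|g_j|$. Then
$$
\|G\|_q\lesssim\Big(\sum_ja_j^{q_1}\Big)^{1/q_1}
\qquad\text{and, if }q<\infty,\qquad
\|G\|_{q,\infty}\lesssim\sup_ja_j .
$$
\end{lemma}

This is a form of the embedding of Besov spaces into Lorentz spaces; for the
first estimate see also \cite[Lemma 4.2]{DT}. The proof is the usual real
interpolation argument (cf.\ \cite{Pe}), written out directly.

\begin{proof}
By \eqref{nik}, $\|g_j\|_\infty\lesssim2^{jd/q}a_j$. This settles the case
$q=\infty$. Let $q<\infty$ and fix $0<\varepsilon<\min(d/q,\theta)$. For
$m\in\N$, Chebyshev's inequality gives
$$
G^*(2^{-md})\le\sum_{j\le m}\|g_j\|_\infty
+2^{md/p}\Big\|\sum_{j>m}|g_j|\Big\|_p .
$$
Therefore
\begin{align*}
2^{-md/q}G^*(2^{-md})
&\lesssim\sum_{j\le m}2^{-(m-j)d/q}a_j
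+\Big(\sum_{j>m}\big(2^{-(j-m)\theta}a_j\big)^{\tilde p}\Big)^{1/\tilde p}\\
&\lesssim\sup_j2^{-\varepsilon|j-m|}a_j .
\end{align*}
Since $G^*$ is non-increasing, the supremum over $m$ gives the second estimate.
For the first one,
\[
\|G\|_q^q\lesssim\sum_m2^{-md}G^*(2^{-md})^q
\lesssim\sum_m\sum_j2^{-\varepsilon q|j-m|}a_j^q\lesssim\sum_ja_j^q .\qedhere
\]
\end{proof}

\section{Polynomial inequalities of Nikol'skii--Stechkin type}\label{s3}

For $\alpha>0$ and $u\in\R$, let $(iu)^\alpha=|u|^\alpha e^{i\pi\alpha\sign(u)/2}$.
For a polynomial $T=\sum_kc_ke^{i(k,x)}$ and $\xi\in\R^d$, put
$$
\partial_\xi^\alpha T=\sum_k\big(i(k,\xi)\big)^\alpha c_ke^{i(k,x)},\qquad
|T|_{\alpha,p}=\sup_{|\xi|=1}\|\partial_\xi^\alpha T\|_p .
$$

\begin{lemma}\label{NS}
Let $0<p\le\infty$, $\alpha\in A_p$, $N\ge1$, and $T\in\TT_N$. Then
\begin{equation}\label{ns}
\omega_\alpha(T,\delta)_p\asymp\delta^\alpha|T|_{\alpha,p},\qquad0<\delta\le1/N,
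\end{equation}
and
\begin{equation}\label{bern}
|T|_{\alpha,p}\lesssim N^\alpha\|T\|_p .
\end{equation}
\end{lemma}

For this result and its history see \cite[Section 3]{KT}, where the proof uses
anisotropic estimates of $d$-dimensional kernels. We use instead the classical
device of expanding a multiplier in a Fourier series in one variable
(cf.\ \cite{Ci}). It produces a sum of translates, and so it works equally well
for all $p$ and $d$.

\begin{proof}
Let $|h|\le1/N$ and $|k|\le N$, so that $u=(k,h)\in[-1,1]$. The operator
$\Delta_h^\alpha$ multiplies $e^{i(k,x)}$ by
$$
e^{i\alpha u}(1-e^{-iu})^\alpha=(iu)^\alpha\mu(u),\qquad
\mu(u)=e^{i\alpha u/2}\Big(\frac{\sin(u/2)}{u/2}\Big)^\alpha .
$$
The function $\mu$ is smooth and has no zeros on $[-2,2]$. Hence on $[-1,1]$ each
of $\mu^{\pm1}$ coincides with a smooth $2\pi$-periodic function
$\sum_{\nu\in\Z}c_\nu^\pm e^{i\nu u}$, and $\sum_\nu|c_\nu^\pm|^{\tilde p}<\infty$.
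Comparing Fourier coefficients, we get
$$
\Delta_h^\alpha T=\sum_\nu c_\nu^+\,\partial_h^\alpha T(\cdot+\nu h),\qquad
\partial_h^\alpha T=\sum_\nu c_\nu^-\,\Delta_h^\alpha T(\cdot+\nu h).
$$
Thus $\|\Delta_h^\alpha T\|_p\asymp\|\partial_h^\alpha T\|_p$. Since
$\partial_{t\xi}^\alpha=t^\alpha\partial_\xi^\alpha$ for $t>0$, this proves
\eqref{ns}. Taking $\delta=1/N$ and using \eqref{bdd}, we obtain \eqref{bern}.
\end{proof}

\section{Hardy--Littlewood--Nikol'skii inequalities}\label{s4}

In this section $\alpha>0$ and $\gamma\ge0$ are arbitrary, $\beta=\alpha+\gamma$,
and $n\ge0$ is an integer.

\subsection{The convolution formula}

\begin{lemma}\label{rep}
Let $|\xi|=1$. There are $K_{j,l}\in\TT_{2^j}$, $j\ge1$, $1\le l\le d$, such that
$\|K_{j,l}\|_1\lesssim2^{-j\gamma}$ uniformly in $\xi$ and, for all
$T\in\TT_{2^n}$,
\begin{equation}\label{conv}
\partial_\xi^\alpha T=\sum_{l=1}^dK_l*\partial_{e_l}^\beta T,\qquad
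K_l=\sum_{j=1}^{n+1}K_{j,l}.
\end{equation}
\end{lemma}

The closest earlier argument is in \cite[Subsection 2.2]{KT2}, where a dyadic
decomposition is used in the logarithmic case. There one divides by
$\sum_l(iy_l)^\beta$, which excludes odd integers $\beta$. We divide by one
$(iy_l)^\beta$ at a time, using a partition of unity familiar from the theory of
Besov spaces.

\begin{proof}
Take $v\in C^\infty(\R^d)$ with $v(y)=1$ for $|y|\le1/2$ and $v(y)=0$ for
$|y|\ge1$. Put $\psi(y)=v(y)-v(2y)$. Then
\begin{equation}\label{unity}
\sum_{j=1}^{n+1}\psi(2^{-j}k)=v(2^{-n-1}k)-v(k)=1,\qquad1\le|k|\le2^n .
\end{equation}
The support of $\psi$ is compact and is covered by the open sets $\{y_l\ne0\}$.
On the $l$-th of them, $(iy_l)^\beta$ is smooth and has no zeros. A partition of
unity therefore gives
\begin{equation}\label{sector}
\psi(y)=\sum_{l=1}^d(iy_l)^\beta m_l(y),
\end{equation}
where $m_l\in C^\infty(\R^d)$ and $m_l(y)=0$ for $|y|\ge1$. Let
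$$
P_{j,l}(x)=\sum_{k\in\Z^d}m_l(2^{-j}k)e^{i(k,x)},\qquad
K_{j,l}=2^{-j\beta}\partial_\xi^\alpha P_{j,l}.
$$
By the Poisson summation formula,
$\|P_{j,l}\|_1\lesssim\|\widehat{m_l}\|_{L_1(\R^d)}\lesssim1$. Since
$A_1=(0,\infty)$, inequality \eqref{bern} gives
$\|K_{j,l}\|_1\lesssim2^{j(\alpha-\beta)}=2^{-j\gamma}$. By \eqref{sector} and
\eqref{unity}, the two sides of \eqref{conv} have the same Fourier coefficients
for $k\ne0$, and both have mean zero.
\end{proof}

\subsection{The inequality for directional derivatives}

\begin{theorem}\label{HLN}
Let $0<p<q\le\infty$, and let $\sigma$ be the weight of Theorem~\ref{main}. Then
\begin{equation}\label{hln}
|T|_{\alpha,q}\lesssim\sigma(2^n)\,|T|_{\beta,p},\qquad T\in\TT_{2^n}.
\end{equation}
\end{theorem}

The passage through $L_{d'}$ in Step 3 below follows \cite{Tr} and
\cite[Subsection 5.3]{KT}.

\begin{proof}
\underline{Step 1: $p\ge1$.} Define $s\in(1,\infty]$ by $1-1/s=1/p-1/q$, so that
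$d(1-1/s)=\theta$. Lemma~\ref{sum}, applied to the polynomials $K_{j,l}$ with the
exponents $(1,s)$, gives
$$
\|K_l\|_s\lesssim\Big(\sum_{j=1}^{n+1}2^{j(\theta-\gamma)s_1}\Big)^{1/s_1}
\lesssim\begin{cases}2^{n(\theta-\gamma)_+},&\gamma\ne\theta;\\
(n+1)^{1/s_1},&\gamma=\theta.\end{cases}
$$
Note that $s=q$ and $\gamma_0=\theta$ if $p=1$, while $s=p'$ if $q=\infty$. Hence
\eqref{conv} and \eqref{young} prove \eqref{hln} for $p\ge1$, except in the two
cases where $\gamma=\theta$ and $\sigma\equiv1$. These are Steps 2 and 3.

\smallskip
\underline{Step 2: $1<p<q<\infty$ and $\gamma=\theta$.} The second estimate of
Lemma~\ref{sum} gives $\|K_l\|_{s,\infty}\lesssim1$. By \eqref{conv} and
\eqref{wyoung}, $|T|_{\alpha,q}\lesssim|T|_{\beta,p}$.

\smallskip
\underline{Step 3: $p=1$, $\gamma=\theta\ge1$, and either $d=1$ or $\beta\in\N$.}
If $d=1$, then $q=\infty$ and $\gamma=1$. For $\xi=\pm1$, the polynomial
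$\partial_\xi^\alpha T$ has mean zero and derivative $\xi\,\partial_\xi^\beta T$.
So \eqref{sob} gives $|T|_{\alpha,\infty}\lesssim|T|_{\beta,1}$.

Let $d\ge2$ and $\beta\in\N$; then $\beta\ge2$. By polarization, every monomial
of degree $\beta$ is a linear combination of $\beta$-th powers of real linear
forms. Hence $\|T\|_{\dot W_1^\beta}\lesssim|T|_{\beta,1}$. If $q=\infty$, then
$\alpha=\beta-d\in\N$, and \eqref{sob} gives
$|T|_{\alpha,\infty}\lesssim\|T\|_{\dot W_1^\beta}$. If $q<\infty$, then
$\gamma-1=d(1/d'-1/q)$ and
$$
|T|_{\alpha,q}\lesssim|T|_{\beta-1,d'}\lesssim\|T\|_{\dot W_1^\beta}.
$$
Here the first inequality is an identity if $\gamma=1$, and it is Step 2 for the
exponents $(d',q)$ if $\gamma>1$. The second one is \eqref{sob}.

\smallskip
\underline{Step 4: $p<1$.} If $\gamma=0$, then \eqref{hln} is \eqref{nik} for
$\partial_\xi^\alpha T$. Let $\gamma>0$. By \eqref{nik},
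\begin{equation}\label{down}
|T|_{\beta,1}\lesssim2^{nd(1/p-1)}|T|_{\beta,p}.
\end{equation}
If $q>1$, the weight for $(p,q)$ is $t^{d(1/p-1)}$ times the weight for $(1,q)$.
So \eqref{hln} follows from \eqref{down} and the case $p=1$. If $q\le1$, then
$\sigma(t)=t^{d(1/p-1)}$ and $\|K_l\|_1\lesssim\sum_j2^{-j\gamma}\lesssim1$. Thus
$|T|_{\alpha,q}\le|T|_{\alpha,1}\lesssim|T|_{\beta,1}$ by \eqref{conv}, and
\eqref{down} finishes the proof.
\end{proof}

\section{Sharp Ulyanov inequalities for moduli of smoothness}\label{s5}

\subsection{Proof of Theorem \ref{main}}\label{s51}

Denote the last term of \eqref{ul} by $I$. We may assume that $I<\infty$. Choose
$n\ge0$ with $2^{-n-1}<\delta\le2^{-n}$. Take $T_j$ from Lemma~\ref{appr} and put
$g_j=T_j-T_{j-1}$. Then $T_j\to f$ in $L_p$ and
$\|g_j\|_p\lesssim\omega_\beta(f,2^{-j-1})_p$. By Lemma~\ref{sum} and the
monotonicity of the modulus,
$$
\Big\|\sum_{j>n}|g_j|\Big\|_q\lesssim
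\Big(\sum_{j>n}\big(2^{j\theta}\omega_\beta(f,2^{-j-1})_p\big)^{q_1}\Big)^{1/q_1}
\lesssim I .
$$
So $\sum_{j>n}g_j$ converges almost everywhere, and its sum must be $f-T_n$. Hence
$f\in L_q$ and $\|f-T_n\|_q\lesssim I$. Now \eqref{bdd} and \eqref{ns} give
\begin{equation}\label{split}
\omega_\alpha(f,\delta)_q\lesssim\omega_\alpha(T_n,\delta)_q+\|f-T_n\|_q
\lesssim\delta^\alpha|T_n|_{\alpha,q}+I .
\end{equation}
In $L_p$, the same two inequalities and \eqref{Tj} give
$$
\delta^\beta|T_n|_{\beta,p}\lesssim\omega_\beta(T_n,\delta)_p
\lesssim\omega_\beta(f,\delta)_p+\|f-T_n\|_p\lesssim\omega_\beta(f,\delta)_p .
$$
Since $\sigma(2^n)\le\sigma(1/\delta)$, Theorem~\ref{HLN} yields
$$
\delta^\alpha|T_n|_{\alpha,q}\lesssim
\delta^{\alpha}\sigma(1/\delta)|T_n|_{\beta,p}\lesssim
\delta^{-\gamma}\sigma(1/\delta)\,\omega_\beta(f,\delta)_p .
$$
Together with \eqref{split}, this is \eqref{ul}. \qed

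\subsection{A smaller weight for $0<p<1$}\label{s52}

\begin{theorem}\label{better}
Under the conditions of Theorem~\ref{main}, let $p<1$, $\kappa=1/p-1$, and
$\gamma\ne\theta-\kappa$. Then \eqref{ul} holds with
$\sigma(t)=t^{\max(\kappa,\,\theta-\gamma)}$.
\end{theorem}

For $d\ge2$ this removes the logarithm at $\gamma=\gamma_0>0$, and for
$\gamma>\gamma_0$ it gives an exponent smaller than $d(1/p-1)$. So the weight of
Theorem~\ref{main} is not always the least possible. (The sharpness statements in
\cite[Section 8]{KT} concern $d=1$ or $p>1$.) The gain comes from \eqref{dil}
below. Estimates of this kind are known in one variable; see
\cite[Section 4]{KT}, where a $d$-dimensional version is proved with $d\kappa$ in
place of $\kappa$.

\begin{proof}
Let $r$ be as in Lemma~\ref{appr}. For $m\in\N$, write
$$
\sum_{\nu\ge0}b_\nu z^\nu=(1-z^m)^r(1-z)^{-\beta}
=(1+z+\dots+z^{m-1})^r(1-z)^{r-\beta}.
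$$
The Taylor coefficients of $(1-z)^{\lambda}$ are $O((\nu+1)^{-\lambda-1})$. We use
the first product for $\nu\le2rm$ and the second one for $\nu>2rm$. Since
$(\beta-1)p>-1$ and $(\beta-r-1)p<-1$,
$$
\sum_\nu|b_\nu|^p\lesssim\sum_{\nu\le2rm}(\nu+1)^{(\beta-1)p}
+m^{rp}\sum_{\nu>2rm}\nu^{(\beta-r-1)p}\lesssim m^{(\beta+\kappa)p}.
$$
Up to a translation, $\Delta_{mh}^rf=\sum_\nu b_\nu\Delta_h^\beta f(\cdot-\nu h)$.
Hence
\begin{equation}\label{dil}
\omega_r(f,mt)_p\lesssim m^{\beta+\kappa}\omega_\beta(f,t)_p,\qquad t>0.
\end{equation}
Keep the notation of Subsection~\ref{s51}. For $1\le j\le n$, inequalities
\eqref{bern}, \eqref{nik}, \eqref{Tj}, and \eqref{dil} with $m=2^{n-j}$ give
$$
|g_j|_{\alpha,q}\lesssim2^{j(\alpha+\theta)}\omega_r(f,2^{-j-1})_p
\lesssim2^{n(\beta+\kappa)}2^{j(\theta-\gamma-\kappa)}\omega_\beta(f,\delta)_p .
$$
Since $T_0$ is constant, we may sum the $\tilde q$-th powers over $j$ to obtain
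$$
|T_n|_{\alpha,q}\lesssim
2^{n(\beta+\max(\kappa,\,\theta-\gamma))}\omega_\beta(f,\delta)_p .
$$
It remains to insert this in \eqref{split}.
\end{proof}

\end{document}
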